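\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]

\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\title{A short proof that few matroids are representable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof, valid for all $n \ge 8$, of Nelson's theorem that at most $2^{n^3/4}$ matroids on an $n$-element set are representable.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{matroid} $M$ on $[n] = \{1,\dotsc,n\}$ is specified by its family $\cB(M)$ of \emph{bases}. This is a nonempty family of subsets of $[n]$, all of the same size $r$ (the \emph{rank}), that obeys the basis exchange axiom; the axiom will play no part here. Write $A[C]$ for the submatrix of a matrix $A$ formed by the columns in $C$. An $r \times n$ matrix $A$ over a field \emph{represents} $M$ if the bases of $M$ are exactly the $r$-sets $C$ with $\det A[C] \ne 0$, and $M$ is \emph{representable} if some matrix over some field represents it. Background can be found in Oxley [\ref{oxley}].

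Over any one field, few matroids are representable. This was shown by Alon [\ref{alon}] for the real and complex numbers, and follows in general from the work of R\'onyai, Babai and Ganapathy [\ref{rbg}] on zero-patterns of polynomials. Mayhew et al.\ [\ref{mnww}] conjectured that representable matroids remain rare when all fields are allowed at once. Nelson [\ref{nelson}] proved this by extending the zero-pattern bound to all fields simultaneously, and analogues of his result are now known for orthogonal matroids [\ref{bj}] and $q$-matroids [\ref{dk}].

Our purpose is to give a simpler proof of Nelson's theorem, which he stated for $n \ge 12$.

\begin{theorem}\label{main}
If $n \ge 8$, then at most $2^{n^3/4}$ of the matroids on $[n]$ are representable.
\end{theorem}

By a theorem of Knuth [\ref{knuth}], there are at least $\frac{1}{n!}2^{\frac{1}{2n}\binom{n}{\lfloor n/2 \rfloor}}$ matroids on $[n]$, so the representable ones form a vanishing proportion.

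We keep two ideas from earlier work. As in [\ref{rbg}], each matroid is assigned the product of the determinants that correspond to its bases. As in [\ref{nelson}], we count the sums of these products as integer polynomials. The simplification comes from two observations.

First, it is enough to compare matroids with the same number of bases. Each product then vanishes at the representations of all the other matroids, so a family of matroids can be read off directly from its sum. This replaces the argument by contradiction in [\ref{nelson}], which finds two equal sums, cancels their common terms and examines a minimal remaining term. (In the language of the linear algebra method [\ref{bf}], a triangular criterion becomes a diagonal one.)

Second, we measure the degree in each indeterminate, rather than the total degree. There are at most $n^2/4$ indeterminates, and each occurs in fewer than $2^{n-2}$ determinants. This gives the exponent $n^3/4$ at once, with $n^2/2$ to spare, and trivial bounds then suffice for everything else. In particular, we do without the general zero-pattern theorem of [\ref{nelson}], the verification of its implicit inequality, matroid duality, and all estimates of binomial coefficients.

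Sections~\ref{testsection} and~\ref{countsection} contain the whole proof and use no outside results. In Section~\ref{extrasection} we note that the method also gives an explicit bound for general zero-patterns, and recovers the lower-order term obtained in [\ref{nelson}].

\section{A Membership Test}\label{testsection}

Fix a set $B \subseteq [n]$ and a positive integer $b$. Let $\cM(B,b)$ be the set of representable matroids on $[n]$ that have exactly $b$ bases, one of which is $B$. Let $X$ be the matrix with rows indexed by $B$ and columns indexed by $[n]$ in which $X[B]$ is the identity and the other entries are distinct indeterminates $x_{ij}$, for $i \in B$ and $j \notin B$. For each family $\cF \subseteq \cM(B,b)$, define the integer polynomial
\[ g_{\cF} = \sum_{M' \in \cF}\ \prod_{C \in \cB(M')} \det X[C]. \]

For each $M \in \cM(B,b)$, choose a matrix $A_M$ that represents $M$ over some field $\bF_M$. After row operations we may assume that $A_M[B]$ is the identity. Thus $A_M$ arises from $X$ by giving the indeterminates values in $\bF_M$, and we write $g_{\cF}(A_M) \in \bF_M$ for the resulting value of $g_{\cF}$.

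\begin{theorem}\label{test}
Let $\cF \subseteq \cM(B,b)$ and $M \in \cM(B,b)$. Then $M \in \cF$ if and only if $g_{\cF}(A_M) \ne 0$.
\end{theorem}
\begin{proof}
The summand indexed by $M'$ is nonzero at $A_M$ exactly when $\cB(M') \subseteq \cB(M)$. Since both matroids have $b$ bases, this happens exactly when $M' = M$.
\end{proof}

\section{Counting Representable Matroids}\label{countsection}

Theorem~\ref{test} reduces the counting of matroids to the counting of polynomials.

\begin{theorem}\label{count}
If $n \ge 8$, then $|\cM(B,b)| \le 4^n \cdot 2^{(n-2)n^2/4}$ for all $B$ and $b$.
\end{theorem}
\begin{proof}
By Theorem~\ref{test}, the $2^{|\cM(B,b)|}$ polynomials $g_{\cF}$ are distinct. We bound their exponents and their coefficients.

The determinant of $X[C]$ has degree at most one in $x_{ij}$. It involves $x_{ij}$ only if $j \in C$ and $i \notin C$, since for $i \in C$, expansion along the unit column $i$ deletes row $i$. There are $2^{n-2}$ subsets of $[n]$ containing $j$ but not $i$, and they do not all have size $|B|$. So every exponent in $g_{\cF}$ is less than $2^{n-2}$. As there are $|B|(n-|B|) \le n^2/4$ indeterminates, at most $H = 2^{(n-2)n^2/4}$ monomials have this property.

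Each $g_{\cF}$ is a sum of at most $2^{2^n}$ products, each product has at most $2^n$ factors, and each factor is a sum of at most $n!$ monomials with signs. So every coefficient has absolute value at most $T = (2 \cdot n!)^{2^n}$. Since $4 \cdot n! \le n^n \le 2^{2^n}$, the number of possible values of a coefficient is at most $2T+1 \le (4 \cdot n!)^{2^n} \le 2^{4^n}$.

Therefore $2^{|\cM(B,b)|} \le (2^{4^n})^H$, that is, $|\cM(B,b)| \le 4^nH$.
\end{proof}

Every representable matroid on $[n]$ lies in some $\cM(B,b)$, and there are at most $2^n$ choices for each of $B$ and $b$. The number of representable matroids on $[n]$ is thus at most
\[ 16^n \cdot 2^{(n-2)n^2/4} = 2^{n^3/4 - n(n-8)/2}, \]
which proves Theorem~\ref{main}.

\section{General Zero-Patterns}\label{extrasection}

This section is not needed for Theorem~\ref{main}. Given $f_1,\dotsc,f_N \in \bZ[x_1,\dotsc,x_m]$, call $S \subseteq [N]$ a \emph{support} if $S = \{i \colon f_i(u) \ne 0\}$ for some field $\bF$ and some $u \in \bF^m$. The membership test yields the following explicit variant of [\ref{nelson}, Theorem 2.1], in which $\log$ means $\log_2$.

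\begin{theorem}\label{general}
Suppose that each $f_i$ has degree at most $d$, and has coefficients whose absolute values sum to at most $c$. Then the number of supports is at most
\[ (N+1)\bigl(N\log(1+c)+2\bigr)\tbinom{Nd+m}{m}. \]
\end{theorem}
\begin{proof}
Let $0 \le b \le N$, and let $k$ be the number of supports of size $b$. For a family $\cF$ of these supports, put $g_{\cF} = \sum_{S \in \cF}\prod_{i \in S} f_i$. If $u$ gives rise to a support $S$ of size $b$, then as before, $S \in \cF$ if and only if $g_{\cF}(u) \ne 0$. So these $2^k$ polynomials are distinct. They have degree at most $Nd$, and their coefficients have absolute value at most $\binom{N}{b}c^b \le (1+c)^N$. Hence $2^k \le \bigl(4(1+c)^N\bigr)^{\binom{Nd+m}{m}}$. Now take logarithms and sum over $b$.
\end{proof}

Let $0 < r < n$ and $|B| = r$. Theorem~\ref{general} applies to the $N = \binom{n}{r}$ polynomials $\det X[C]$, with $m = r(n-r)$, $c = n!$ and $d = \min(r,n-r) \le 2m/n$. Using $\binom{a}{m} \le (ea/m)^m$ and summing over $B$, we find that at most
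\[ 2^{O(n)}\Bigl(e + \tfrac{2e}{n}\tbinom{n}{r}\Bigr)^{r(n-r)} \]
matroids of rank $r$ on $[n]$ are representable. Since $\binom{n}{r} = O(2^n/\sqrt{n})$, the total over all ranks is at most $2^{n^3/4 - (3/8)n^2\log n + O(n^2)}$, which is the sharper asymptotic bound recorded in [\ref{nelson}].

\section*{References}

\newcounter{refs}

\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{alon}
N. Alon,
The number of polytopes, configurations and real matroids,
Mathematika 33 (1986), 62--71.

\item\label{bf}
L. Babai and P. Frankl,
Linear Algebra Methods in Combinatorics,
lecture notes, University of Chicago, 1992.

\item\label{bj}
M. Baker and T. Jin,
Representability of orthogonal matroids over partial fields,
arXiv:2208.03256.

\item\label{dk}
S. Degen and L. K\"uhne,
Most $q$-matroids are not representable,
Combinatorial Theory 6(2) (2026), \#11.

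\item\label{knuth}
D. Knuth,
The asymptotic number of geometries,
J. Combin. Theory Ser. A 16 (1974), 398--400.

\item\label{mnww}
D. Mayhew, M. Newman, D. Welsh and G. Whittle,
On the asymptotic proportion of connected matroids,
European J. Combin. 32 (2011), 882--890.

\item\label{nelson}
P. Nelson,
Almost all matroids are nonrepresentable,
Bull. London Math. Soc. 50 (2018), 245--248; arXiv:1605.04288.

\item\label{oxley}
J. Oxley,
Matroid Theory (second edition),
Oxford University Press, 2011.

\item\label{rbg}
L. R\'onyai, L. Babai and M. K. Ganapathy,
On the number of zero-patterns of a sequence of polynomials,
J. Amer. Math. Soc. 14 (2001), 717--735.

\end{list}

\end{document}
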